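\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boCb}{\overline{\mathcal{C}}}
\newcommand{\boF}{\mathcal{F}}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\boT}{\mathcal{T}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rot}{rot}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{The fiber filtration on the skein module\\ of fibered 3-manifolds}
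\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We filter the Kauffman skein module of a fibered 3-manifold by the intersection number with the fiber, and compute over $\Z[A^{\pm1}]$ all the graded pieces of degree at least two. They are sums of cyclic modules indexed by homology classes, with orders given by the Euler class of the fibration.
\end{abstract}

The Kauffman skein module $S(M)$ of an oriented 3-manifold is the module over $R=\Z[A^{\pm1}]$ spanned by banded links modulo the Kauffman relations. J.~March\'e proved in \cite{mar} that it is free, with complex coefficients, for complements of torus knots. He filtered it by the intersection number with an annulus, found generators of the graded pieces, and checked their independence on the character variety. He noted the lack of a general criterion for freeness, and suggested using such filtrations for other incompressible surfaces. It is now conjectured that the skein module of a closed manifold is free exactly when the manifold is irreducible and contains no two-sided incompressible surface, see \cite{dks,bd,kal}.

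Over $\Q(A)$, the skein module of a closed manifold is finite dimensional \cite{gjs}. Its dimension is known for the product of a surface with a circle \cite{gm,dw} and for torus bundles \cite{kin}. Over $R$, the model result is due to J.~Hoste and J.~Przytycki \cite{hp}:
$$S(S^2\times S^1)\simeq R\oplus\bigoplus_{n\ge1}R/(A^{2n+4}-1).$$
For surfaces of higher genus, G.~Belletti and R.~Detcherry \cite{bd} proved the existence of torsion by comparing dimensions, an argument which neither locates the torsion nor gives its order. E.~Kalfagianni \cite{kal}, studying fibered examples, recently pointed out that the way a surface of high genus produces torsion is not understood.

We extend the formula of Hoste and Przytycki, in degrees at least two, to all fibered 3-manifolds. Let $M$ be a compact oriented 3-manifold which fibers over the circle with connected fiber $\Sigma$, closed or not. Let $e\in H^2(M)$ be the Euler class of the planes tangent to the fibers. For $h\in H_1(M)$, define an integer $d(h)\ge0$ by
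$$d(h)\Z=\{\,h\cdot S+e(S),\ S\in H_2(M)\,\}.$$
Let $\boF_n\subset S(M)$ be spanned by the links meeting $\Sigma$ in at most $n$ points.

\begin{theorem}\label{main}
For every $n\ge2$ there is an isomorphism of $R$-modules
$$\boF_n/\boF_{n-1}\simeq\bigoplus_{h\in H_1(M),\ h\cdot\Sigma=n}R/(A^{2d(h)}-1).$$
The summand indexed by $h$ is generated by any closed braid in the class $h$.
\end{theorem}

\begin{theorem}\label{split}
With complex coefficients the filtration splits above degree one:
$$(S(M)/\boF_1)\otimes_R\C[A^{\pm1}]\simeq\bigoplus_{h\in H_1(M),\ h\cdot\Sigma\ge2}\C[A^{\pm1}]/(A^{2d(h)}-1).$$
\end{theorem}

Suppose for instance that $\Sigma$ is closed of genus $g$ and that the monodromy $\phi$ has no eigenvalue $1$ in homology. Then
$$\boF_n/\boF_{n-1}\simeq\big(R/(A^{2(n+2-2g)}-1)\big)^{|\det(\phi_*-1)|}.$$
For the zero surgery on a fibered knot, which is the case considered in \cite{kal}, there is a single cyclic module in each degree, generated by $n$ parallel meridians. For $\Sigma\times S^1$ and $h=a+n[S^1]$ with $a\in H_1(\Sigma)$, the integer $d(h)$ is the greatest common divisor of $n+2-2g$ and the coordinates of $a$. For any closed fiber of genus $g\ge2$, the only piece of degree at least two which is not torsion has degree $2g-2$, and its rank is the order of the torsion subgroup of $H_1(M)$. So the filtered module determines the genus of the fiber.

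These results fall short of the conjectured criterion for freeness, which we do not prove. We also do not compute $\boF_1$, and we do not know whether it is a direct summand of $S(M)$.

The proof follows the plan of \cite{mar}, but characters at $A=-1$ cannot see the order of a torsion element. We use instead all roots of unity. The top layer of the skein category of $\Sigma$ is a quantum torus. We extend its simple modules to the whole category, and their twisted traces give enough linear forms on $S(M)$. Several ingredients come from elsewhere. The quantum torus comes from the Heisenberg quotient of the surface braid group, see \cite{bps}. The count of twists in Section~\ref{braids} is that of Przytycki's $q$-analogue of the first homology group \cite{prq}, corrected by the Euler class. The state sum of Section~\ref{relative} is the usual oriented expansion of the Kauffman bracket, which also underlies \cite{ny}. The extension of modules imitates the standard modules of affine Temperley--Lieb algebras \cite{gl}. Its finiteness rests on the transparency of Chebyshev polynomials \cite{bw,le} and on an argument of \cite{af}.

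After the settings, we bound the top layer of a thickened surface from below. We then compute the module spanned by closed braids, which bounds the graded pieces from above. Finally we construct the traces and apply them to the filtration.

\section{Settings}

Our convention is that a positive crossing equals $A$ times its oriented smoothing plus $A^{-1}$ times the other one. A positive twist of the framing multiplies by $-A^3$. For an $R$-module $V$ and $\zeta\in\C^*$, we write $V_\zeta=V\otimes_R\C$, where $A$ acts on $\C$ by $\zeta$. Homology has integer coefficients.

Let $\Sigma$ be a compact connected oriented surface with Euler characteristic $\chi$, let $\phi$ be an orientation preserving diffeomorphism of $\Sigma$, and set
$$M=\Sigma\times[0,1]/(x,1)\sim(\phi(x),0).$$
We identify $\Sigma$ with $\Sigma\times\{0\}$, and count intersections with it positively in the upward direction. If $\Sigma$ is closed, it defines a class in $H_2(M)$ and $e(\Sigma)=\chi$. We set
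$$R_n=R/(A^{2(n+\chi)}-1)\ \text{ if $\Sigma$ is closed},\qquad R_n=R\ \text{ otherwise}.$$

An \emph{object} is a finite set of interior points of $\Sigma$, each with a nonzero tangent vector. For two objects $P,Q$, let $\boC(P,Q)$ be the skein module of $\Sigma\times[0,1]$ relative to $P\times\{0\}$ and $Q\times\{1\}$. We write $gf$ for $g$ stacked above $f$. This defines a category on which $\phi$ acts. If $|P|=|Q|=n$, let $I\subset\boC(P,Q)$ be spanned by the morphisms which factor through an object with fewer than $n$ points, and set $\boCb(P,Q)=\boC(P,Q)/I$.

A \emph{braid} is a tangle whose strands are transverse to the level surfaces, framed by vectors tangent to these surfaces and oriented upwards. Closed braids in $M$ are defined in the same way. Braids are invertible, and two objects of the same size are joined by a braid. The \emph{class} of a braid from $P$ to $Q$ is its projection to $\Sigma$, seen as a 1-chain with boundary $Q-P$ modulo boundaries. These classes form an affine space over $H_1(\Sigma)$.

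Gluing the two ends gives a map $\cl:\boC(\phi P,P)\to S(M)$ which satisfies $\cl(gf)=\cl(f\phi(g))$ for $f\in\boC(\phi P,Q)$ and $g\in\boC(Q,P)$. In particular $\cl(I)\subset\boF_{n-1}$ when $|P|=n$. The next lemma is the standard description of $S(M)$ as a twisted Hochschild homology, compare \cite{gjs,kin}.

\begin{lemma}\label{trace}
Suppose given linear forms $\tau$ on the spaces $\boC(\phi P,P)_\zeta$ such that $\tau(gf)=\tau(f\phi(g))$ for all $f,g$ as above. Then they factor through a linear form on $S(M)_\zeta$.
\end{lemma}
\begin{proof}
Cut a link along a fiber transverse to it and apply $\tau$. By the hypothesis, the result does not depend on the fiber. An isotopy is a composition of isotopies supported in small balls, and the skein relations take place in small balls. Each such ball misses some fiber, along which we may cut.
\end{proof}

\section{Relative skein modules of thickened surfaces}\label{relative}

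We first describe $\boC(P,Q)$ by diagrams. Composing with a small braid, we may suppose that $P$ and $Q$ are disjoint. Remove from $\Sigma$ a small open disc around each point of $P\cup Q$. If $\Sigma$ is closed, remove one more disc, around a point $z$. Call the result $\Sigma'$, and move the end of each strand to the boundary of the corresponding hole.

We recover $\Sigma\times[0,1]$ from $\Sigma'\times[0,1]$ by attaching one 2-handle for each hole. It is attached above the end of the strand for a point of $P$, and below it for a point of $Q$. By \cite[Proposition 2.2]{prz}, $\boC(P,Q)$ is the quotient of the relative skein module of $\Sigma'\times[0,1]$ by the handle slides. The latter module is free on the crossingless diagrams without trivial loops. A slide moves a strand from one side of a hole to the other. In doing so, the strand crosses over the arc issued from a point of $P$, crosses under the arc ending at a point of $Q$, and crosses nothing in the case of $z$.

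\begin{lemma}\label{span}
If $|P|=|Q|=n\ge1$, then $\boCb(P,Q)$ is spanned by braids. The submodule $I$ is spanned by the diagrams containing an arc without crossings which joins two points of $P$.
\end{lemma}
\begin{proof}
A diagram containing such an arc factors through $n-2$ points. Conversely, consider $gf$ where the target of $f$ has fewer than $n$ points. Every crossingless diagram occurring in $f$ has an arc joining two points of $P$. We lower this arc and push the rest of the tangle off a disc containing its projection. This proves the second assertion.

It follows that $\boCb(P,Q)$ is spanned by crossingless diagrams in which every arc joins $P$ to $Q$. If such a diagram contains loops, one of them is adjacent to a complementary region which is also adjacent to an arc. Push a finger of this loop through the region, and slide it over the point of $P$ where the arc begins. This creates one crossing, both smoothings of which merge the loop with the arc. By induction we get rid of all loops. A diagram made of $n$ disjoint arcs from $P$ to $Q$ is a braid, since the arcs can be tilted upwards.
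\end{proof}

\begin{lemma}\label{state}
Let $|P|=|Q|=n\ge1$, and let $\boH$ be the free $R_n$-module on the set of classes of braids from $P$ to $Q$. There is an $R$-linear map $\Psi:\boCb(P,Q)\to\boH$ with the following property: each class contains a braid which is sent to a unit multiple of the corresponding basis element.
\end{lemma}
\begin{proof}
Let $\mathfrak h$ be the set of 1-chains in $\Sigma'$ with boundary $Q-P$, modulo boundaries. The free module $R[\mathfrak h]$ is a module over the group ring of $H_1(\Sigma')$. Let $m_x$ be the counterclockwise loop around the hole at $x$. We divide $R[\mathfrak h]$ by the relations
$$m_x=A\quad(x\in P\cup Q),\qquad m_z=A^{2\chi}.$$
The loops $m_x$ generate the kernel of $H_1(\Sigma')\to H_1(\Sigma)$. They are independent if $\Sigma$ has boundary. Otherwise the only relation is that their product is $1$, and it becomes $A^{2n+2\chi}=1$. Hence the quotient is isomorphic to $\boH$, each element of $\mathfrak h$ being a unit multiple of a basis element.

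Choose a vector field $v$ on $\Sigma$ which vanishes nowhere, except at $z$ when $\Sigma$ is closed, in which case its index at $z$ is $\chi$. We arrange that arcs leave $P$ and reach $Q$ in the direction of $v$. For a crossingless diagram $D$, set
$$\Psi(D)=\sum_o(-A^2)^{\rot(D,o)}\,[D,o].$$
Here $o$ runs over the orientations of $D$ which leave every point of $P$ and enter every point of $Q$. The integer $\rot(D,o)$ is the total rotation number with respect to $v$, and $[D,o]\in\mathfrak h$ is the class of the oriented diagram. A trivial loop contributes the factor $-A^2-A^{-2}$, so $\Psi$ is defined on the relative skein module of $\Sigma'\times[0,1]$.

We check the invariance under slides. Let $D$ and $D'$ be the diagrams before and after the slide. We fix the smoothings and the orientations outside a disc where the slide takes place.

Consider first a point $p\in P$, and let its arc leave the hole northwards. The sliding strand passes south of the hole in $D$. In $D'$ it passes north of the hole, over the arc. There are three possible orientations at the new crossing.
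\begin{enumerate}
\item The arc runs north and the strand runs east. Only the oriented smoothing is allowed, and it has coefficient $A$. The rotation number is the same as in $D$, and $[D]=m_p[D']$. The two terms agree because $m_p=A$.
\item The arc runs north and the strand runs west. The coefficient is $A^{-1}$ and $[D]=m_p^{-1}[D']$, so the two terms agree again.
\item Both ends of the upper strand point away from the crossing. There is no corresponding term in $D$. Both smoothings are allowed and they have the same class. The one with coefficient $A$ makes two quarter turns to the right, and the other makes two quarter turns to the left. Their sum is a multiple of $A+A^{-1}(-A^2)=0$.
\end{enumerate}
At a point $q\in Q$, let the arc reach the hole from the south. The strand passes north of the hole in $D$, and south of it, under the arc, in $D'$. If the arc runs north and the strand runs east, the coefficient is $A^{-1}$ and $[D']=m_q[D]$, as required. The westward case is similar. In the remaining orientation, both ends of the upper strand point away from the crossing, and the terms cancel as in (3).

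At $z$, let the strand run east, south of the hole in $D$ and north of it in $D'$. Then $[D]=m_z[D']$ and $\rot D=\rot D'-\chi$. The terms agree because $\chi$ is even and $m_z=A^{2\chi}$. Reversing the strand inverts both factors.

So $\Psi$ is defined on $\boC(P,Q)$. It vanishes on $I$ by Lemma~\ref{span}, as an arc joining two points of $P$ has no admissible orientation. Finally, each class contains a system of $n$ disjoint arcs from $P$ to $Q$. To find it, start from any such system and apply the diffeomorphism which pushes a point of $Q$ along a suitable loop. This system is a braid with exactly one admissible orientation.
\end{proof}

\section{Closed braids}\label{braids}

From now on $n\ge2$. We consider three \emph{moves} on braids with $n$ strands, either closed or with fixed ends:
\begin{itemize}
\item an isotopy through braids;
\item a \emph{half twist}, which replaces two parallel segments in a small ball by a crossing, the framing being constant in the ball, or the converse operation;
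\item a \emph{framing twist}, which adds a full twist to the framing of a strand.
\end{itemize}
If a sequence of moves contains algebraically $a$ half twists and $b$ framing twists, its \emph{weight} is $A^a(-A^3)^b$. By the Kauffman relations, the last braid of the sequence equals the first one multiplied by the weight, modulo $I$ or $\boF_{n-1}$.

\begin{lemma}\label{moves}
Two braids in $\Sigma\times[0,1]$ with the same ends and the same class are related by moves. So are two closed braids in $M$ with the same homology class.
\end{lemma}
\begin{proof}
Framings can be corrected by twists, so we forget them. By general position, the quotient of the braid group of $\Sigma$ by the squares of half twists is $\pi_1(\Sigma)^n\rtimes\mathfrak S_n$. Killing the half twists kills $\mathfrak S_n$ and identifies the $n$ factors. Since distinct factors commute and $n\ge2$, the resulting group is $H_1(\Sigma)$. This proves the first assertion.

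After an isotopy, two homologous closed braids are closures of braids $f,f'$ from $\phi P$ to $P$. Their classes differ by an element of the kernel of $H_1(\Sigma)\to H_1(M)$, hence by $\phi_*\gamma-\gamma$ for some $\gamma$. Let $c$ be a braid from $P$ to $P$ with class $\gamma$. The closures of $f$ and $c^{-1}f\phi(c)$ are isotopic through braids, and the first assertion applies to $c^{-1}f\phi(c)$ and $f'$.
\end{proof}

A sequence of moves from a closed braid to itself sweeps out a 2-cycle in $M$.

\begin{lemma}\label{weight}
Let $\beta$ be a closed braid with homology class $h$. Every class $S\in H_2(M)$ is swept out by a sequence of moves from $\beta$ to itself, and the weight of such a sequence is $A^{2(h\cdot S+e(S))}$.
\end{lemma}
\begin{proof}
The classes which are swept out form a subgroup. By the Wang sequence, $H_2(M)$ is an extension of $\ker(\phi_*-1)\subset H_1(\Sigma)$ by $H_2(\Sigma)$. Write $\beta=\cl(f)$. If $\phi_*\gamma=\gamma$, the isotopy from $\cl(f)$ to $\cl(c^{-1}f\phi(c))$ used above can be followed by moves in $\Sigma\times[0,1]$ leading back to $f$. The resulting cycle meets the fiber in $\pm\gamma$.

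If $\Sigma$ is closed, consider the braid in which one point travels to a neighborhood of $z$, turns once around $z$ and comes back. Its class in $H_1(\Sigma\setminus\{z\})$ is zero, so it is related to the trivial braid by moves which avoid $\{z\}\times[0,1]$. It can also be trivialized, up to framing twists, by shrinking the small loop across $z$. We obtain a sequence of moves in $\Sigma\times[0,1]$ from the trivial braid to itself, which we call the \emph{sweep}. Its cycle meets $\{z\}\times[0,1]$ algebraically once, so it is $\pm\Sigma$. Performing the sweep in a thin slice of $\beta$ completes the proof of the first assertion.

Now consider any sequence $(\beta_s)_{s\in S^1}$, with $a$ half twists and $b$ framing twists. The curves $\beta_s\times\{s\}$ form a closed oriented surface $W\subset M\times S^1$, with a saddle at each half twist. Its class is $h\times[S^1]+S$, so its self-intersection is $\pm2h\cdot S$. The framings give a nonvanishing normal field on $W$ away from the twists. A positive twist of either kind increases by one the local linking number of the braid with its push-off. Hence $a+b=2\epsilon_1\,h\cdot S$, where the sign $\epsilon_1$ depends only on orientation conventions.

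The framings also give a section over $W$ of the bundle of planes tangent to the fibers. It extends without zeros over the saddles, and it has one zero at each framing twist, with the sign of the twist. Hence $b=\epsilon_2\,e(S)$ for another universal sign $\epsilon_2$. The integer $e(S)$ is even because $M$ is spin. The weight is therefore
$$A^{a+b}(-A^2)^b=A^{2(\epsilon_1h\cdot S+\epsilon_2e(S))}.$$
To compare the signs, take the sweep for $\Sigma=S^2$ and $n=3$. Its weight acts as the identity on $\boCb(P,P)$, hence on $R/(A^{10}-1)$ by Lemma~\ref{state}. This weight is $A^{\pm10}$ if $\epsilon_1=\epsilon_2$, and $A^{\pm2}$ otherwise. So $\epsilon_1=\epsilon_2$, and we orient the swept cycles so that both signs are positive.
\end{proof}

Let $B_n$ be the $R$-module generated by the closed braids with $n$ strands, with the relation that a move multiplies a braid by its weight. Every $h$ with $h\cdot\Sigma=n$ is the class of such a braid. Lemmas~\ref{moves} and~\ref{weight} give
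\begin{equation}\label{Bn}
B_n\simeq\bigoplus_{h\cdot\Sigma=n}R/(A^{2d(h)}-1).
\end{equation}

\begin{lemma}\label{layer}
For $|P|=|Q|=n\ge2$, the module $\boCb(P,Q)$ is free over $R_n$. A basis is obtained by choosing one braid in each class.
\end{lemma}
\begin{proof}
These braids span by Lemmas~\ref{span} and~\ref{moves}. If $\Sigma$ is closed, the sweep has weight $A^{\pm2(n+\chi)}$, as we see by closing it up in $\Sigma\times S^1$. So $\boCb(P,Q)$ is an $R_n$-module. The braids are independent over $R_n$ by Lemma~\ref{state}.
\end{proof}

\begin{remark}
This lemma is local. It shows that for any closed connected two-sided surface $\Sigma$ in any oriented 3-manifold, the corresponding filtration satisfies $(A^{2(n+\chi)}-1)\boF_n\subset\boF_{n-1}$ for all $n\ge2$. By Theorem~\ref{main}, this factor cannot be improved in any genus or degree.
\end{remark}

\section{Traces at roots of unity}

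We fix a root of unity $\zeta$, an object $P$ with $n\ge2$ points, and a braid $b$ from $\phi P$ to $P$. If $\Sigma$ is closed, we suppose that $\zeta^{2(n+\chi)}=1$.

\subsection{Traces on the top layer}

Set $\boT=\boCb(P,P)_\zeta$. By Lemma~\ref{layer}, this algebra has a basis $(x_\gamma)_{\gamma\in H_1(\Sigma)}$ of braids, and $x_\gamma x_{\gamma'}$ is a multiple of $x_{\gamma+\gamma'}$ by a root of unity. Thus $\boT$ is a quantum torus at a root of unity. It is an Azumaya algebra over its center $Z$, and $Z$ is the Laurent polynomial ring spanned by the $x_\gamma$ for $\gamma$ in a subgroup of finite index.

The formula $\Phi(y)=b\phi(y)b^{-1}$ defines an automorphism of $\boT$, which sends $x_\gamma$ to a multiple of $x_{\phi_*\gamma}$. Let $K\subset\boT$ be the subspace spanned by the elements $yx-x\Phi(y)$.

\begin{lemma}\label{torus}
For every $x\in\boT\setminus K$, there are a finite dimensional simple $\boT$-module $V$ and $\theta\in GL(V)$ such that $\theta y=\Phi(y)\theta$ for all $y\in\boT$, and $\tr(x\theta)\ne0$.
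\end{lemma}
\begin{proof}
Let $Z'$ be the quotient of $Z$ by the ideal generated by the elements $u-\Phi(u)$. Its spectrum is the fixed scheme of an affine automorphism of a complex torus. So it is empty or a coset of a closed subgroup, and in particular it is reduced.

The space $K$ contains $(u-\Phi(u))\boT$ for $u\in Z$. Hence $\boT/K$ can be computed in the Azumaya algebra $\boT\otimes_ZZ'$, on which $\Phi$ is $Z'$-linear. By the Skolem--Noether theorem, $\Phi$ is inner there, locally on $Z'$. The reduced trace then shows that $\boT/K$ is a line bundle over $Z'$.

As $Z'$ is reduced, $x$ has a nonzero value in the fiber of this bundle at some closed point. At that point the algebra is $\mathrm{End}(V)$ for a simple module $V$, and $\Phi$ is the conjugation by some $\theta$. The form $x\mapsto\tr(x\theta)$ identifies the fiber with $\C$.
\end{proof}

\subsection{Extension to all links}

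Choose $N\ge1$ with $\zeta^N=1$, and let $T_N$ be the polynomial such that $T_N(u+u^{-1})=u^N+u^{-N}$. For a simple closed curve $\gamma\subset\Sigma$, we denote by $z_\gamma f$ the result of inserting $T_N(\gamma)$ in a tangle $f$, along a level surface.

\begin{lemma}\label{finite}
The operators $z_\gamma$ are well defined on each $\boC(P,Q)_\zeta$. They commute and satisfy $z_\gamma(gf)=(z_\gamma g)f=g(z_\gamma f)$. Moreover $\boC(P,Q)_\zeta$ is finitely generated over the algebra they generate.
\end{lemma}
\begin{proof}
The first two assertions are the transparency property of \cite{bw,le}. We recall the reason. Consider a thickened annulus around $\gamma$ crossed by one strand, and let $u$ be the strand which winds once around the annulus. Placing $\gamma$ above the straight strand gives $\zeta u+\zeta^{-1}u^{-1}$, and placing it below gives $\zeta^{-1}u+\zeta u^{-1}$. The polynomial $T_N$ takes the same value on these two elements, so $T_N(\gamma)$ can be moved through any strand.

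For the last assertion we argue as in \cite{af}. Triangulate $\Sigma'$ with one vertex on each boundary component and no other vertex. The module is spanned by crossingless diagrams in normal position. Such a diagram is determined by the vector of its intersection numbers with the edges, boundary edges included. We call the sum of these numbers its length.

Let $D$ be a normal diagram and $c$ a normal multicurve, placed above $D$. We can arrange their arcs to be disjoint inside the triangles, all the crossings being gathered in braids across thin neighborhoods of the edges. A braid in a cube is a power of $A$ times the trivial one, plus diagrams with a returning arc. Hence $cD$ is a unit multiple of the diagram with vector $c+D$, plus diagrams of smaller length. Since $T_N$ is monic, a suitable product of operators $z_\gamma$ sends $D$ to a unit multiple of the diagram with vector $Nc+D$, plus diagrams of smaller length.

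The admissible vectors are defined by triangle inequalities and parity conditions, so they form a finitely generated monoid by Gordan's lemma. In the vector of a diagram from $P$ to $Q$, the generators meeting the boundary occur at most $|P|+|Q|$ times in total. The other generators are multicurves. Dividing their multiplicities by $N$, we write the vector as $Nc+D$, with $c$ a multicurve and $D$ in a finite set. We conclude by induction on the length.
\end{proof}

\begin{lemma}\label{extend}
Let $V$ and $\theta$ be as in Lemma~\ref{torus}. There is a linear form $\tau$ on $S(M)_\zeta$ which vanishes on $\boF_{n-1}$ and satisfies $\tau(\cl(xb))=\tr(x\theta)$ for all $x\in\boC(P,P)_\zeta$.
\end{lemma}
\begin{proof}
View $V$ as a module over $E=\boC(P,P)_\zeta$. For each object $Q$, set
$$\Delta(Q)=\boC(P,Q)_\zeta\otimes_EV,\qquad L(Q)=\Delta(Q)/\{u,\ gu=0\text{ for all }g\in\boC(Q,P)_\zeta\}.$$
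Composition makes $L$ a module over the category. We have $L(P)=V$. If $|Q|<n$, then $L(Q)=0$, because every composition $P\to Q\to P$ lies in $I$.

The element $z_\gamma1_P$ is central in $E$, so it acts on $V$ by a scalar. Then $z_\gamma$ acts on $\Delta(Q)$ by the same scalar. By Lemma~\ref{finite}, $\Delta(Q)$ and $L(Q)$ are finite dimensional.

Define $\Theta_Q:\Delta(Q)\to\Delta(\phi Q)$ by
$$\Theta_Q(f\otimes v)=\phi(f)b^{-1}\otimes\theta v.$$
It is well defined because $\phi(y)b^{-1}=b^{-1}\Phi(y)$ and $\Phi(y)\theta=\theta y$. Every morphism from $\phi Q$ to $P$ has the form $b\phi(g)$, and we have $b\phi(g)\Theta_Q(u)=\theta(gu)$. Hence $\Theta_Q$ induces a map $L(Q)\to L(\phi Q)$. It satisfies $\Theta_{Q'}\,g=\phi(g)\,\Theta_Q$ for all $g\in\boC(Q,Q')_\zeta$.

For $f\in\boC(\phi Q,Q)_\zeta$, let $\tau(f)$ be the trace of $f\Theta_Q$ on $L(Q)$. If $f\in\boC(\phi Q,Q')_\zeta$ and $g\in\boC(Q',Q)_\zeta$, then
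$$\tau(gf)=\tr(gf\Theta_Q)=\tr(f\Theta_Q\,g)=\tr(f\phi(g)\Theta_{Q'})=\tau(f\phi(g)).$$
By Lemma~\ref{trace}, $\tau$ defines a linear form on $S(M)_\zeta$. It vanishes on $\boF_{n-1}$ since $L(Q)=0$ for $|Q|<n$. Finally $xb\Theta_P$ acts on $L(P)=V$ as $x\theta$.
\end{proof}

\section{The filtration on the skein module}

Cut along $\Sigma$ a link which meets it in $n$ points. By Lemma~\ref{span}, the link is a combination of closed braids modulo $\boF_{n-1}$. Since the moves hold modulo $\boF_{n-1}$, we get a surjective map
$$\pi_n:B_n\to\boF_n/\boF_{n-1}.$$

\begin{proposition}\label{inj}
For every $n\ge2$ and every root of unity $\zeta$, the induced map $(B_n)_\zeta\to(S(M)/\boF_{n-1})_\zeta$ is injective.
\end{proposition}

Let us first see how the theorems follow.

\begin{proof}[Proof of Theorem~\ref{main}]
A nonzero element of $R/(A^{2d}-1)$ remains nonzero at some root of unity, whether $d$ is zero or not. By \eqref{Bn}, the same is true for a nonzero element of $B_n$. The proposition shows that its image in $S(M)/\boF_{n-1}$ is nonzero. So $\pi_n$ is an isomorphism.
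\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
We extend the scalars to $\C[A^{\pm1}]$, which is flat over $R$, and set $G_m=\boF_m/\boF_1$. It suffices to split each surjection $G_n\to B_n$.

We claim that $(G_m)_\zeta\to(S(M)/\boF_1)_\zeta$ is injective for every root of unity $\zeta$. By the proposition, an element of the kernel has zero image in $(B_m)_\zeta$. So it comes from an element of $(G_{m-1})_\zeta$, which lies in the corresponding kernel. The claim follows by induction, starting from $G_1=0$.

The polynomials $A^{2d}-1$ with $d>0$ have simple roots. Thus $B_n$ is a direct sum of free modules and of modules $\C[A^{\pm1}]/(A-\zeta)$, with $\zeta$ a root of unity. Lift a generator of a summand of the second kind to $x\in G_n$. Then $(A-\zeta)x$ belongs to $G_{n-1}$ and vanishes in $(S(M)/\boF_1)_\zeta$. By the claim it equals $(A-\zeta)y$ for some $y\in G_{n-1}$, and $x-y$ is a lift killed by $A-\zeta$. The free summands lift in any case.
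\end{proof}

\begin{proof}[Proof of Proposition~\ref{inj}]
If $\Sigma$ is closed and $\zeta^{2(n+\chi)}\ne1$, then $(B_n)_\zeta=0$ because $d(h)$ divides $n+\chi$. In the other cases we use the notation of the previous section.

By Lemma~\ref{layer}, all relations between braids in $\boT$ follow from the moves. So $x\mapsto\cl(xb)$ defines a map $\boT\to(B_n)_\zeta$. It is surjective, since every closed braid can be isotoped to meet $\Sigma$ in $\phi P$. It vanishes on $K$, since for two braids $x$ and $y$, the closures of $yxb$ and of $xb\phi(y)=x\Phi(y)b$ are isotopic through braids.

A nonzero element of $(B_n)_\zeta$ is therefore of the form $\cl(xb)$ with $x\notin K$. Lemma~\ref{torus} gives $V$ and $\theta$ with $\tr(x\theta)\ne0$. Lemma~\ref{extend} then gives a linear form on $(S(M)/\boF_{n-1})_\zeta$ which does not vanish on $\cl(xb)$.
\end{proof}

We end with a consequence for $S(M)$ itself. For roots of unity whose order is not divisible by $4$, it is contained in \cite{bd}.

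\begin{corollary}
If $M$ is closed and fibered, then $S(M)\otimes_R\C[A^{\pm1}]$ has $(A-\zeta)$-torsion for every root of unity $\zeta$.
\end{corollary}
\begin{proof}
Let $\zeta^N=1$. By Poincar\'e duality, there are $h_0,\mu\in H_1(M)$ such that $h_0\cdot S=-e(S)$ for all $S$ and $\mu\cdot\Sigma=1$. For $h=h_0+kN\mu$ with $k$ large, we have $h\cdot\Sigma\ge2$ and $N$ divides $d(h)$. By Theorem~\ref{split}, $S(M)_\zeta$ is infinite dimensional. On the other hand $S(M)\otimes_R\Q(A)$ is finite dimensional \cite{gjs}. A torsion element exists as soon as the first dimension exceeds the second \cite[Theorem 2.1]{bd}.
\end{proof}

\end{document}
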